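\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\cP}{{\cal P}}\newcommand{\cU}{{\cal U}}\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}\newcommand{\cG}{{\cal G}}\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}\newcommand{\cY}{{\cal Y}}\newcommand{\cZ}{{\cal Z}}
\newcommand{\cT}{{\cal T}}\newcommand{\cB}{{\cal B}}\newcommand{\cE}{{\cal E}}
\newcommand{\cQ}{{\cal Q}}\newcommand{\ri}{{\rm i}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Classical Resonances from Quantum Time Evolution at
Sub-Planck Phase-Space Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how finely phase space may be resolved before the spectrum of a
coarse-grained quantum propagator ceases to be classical. Let $N$ be the
inverse effective Planck constant and $L$ the largest resolved wave number.
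In general the quantum and Frobenius-Perron matrices agree in norm only for
$L\ll N^{2/3}$. We prove that their spectra agree far beyond that range. For
quantized Anosov maps of a torus and a smooth band-limited filter, the quantum
eigenvalues converge to the Ruelle-Pollicott resonances whenever $L\to\infty$
with $L/N$ below a fixed constant. For Gaussian noise the condition is
$L\ll N/\sqrt{\ln N}$, which is optimal. Quantum and classical correlation
functions then differ by $O(N^{-2})$, uniformly in time. For mixed dynamics,
including the kicked top, we prove the agreement of traces at fixed small $L/N$.
\end{abstract}

\maketitle

\section{Introduction}

Correlations in a chaotic Hamiltonian system decay at rates set by the
Ruelle-Pollicott resonances of its Frobenius-Perron operator \cite{Ruelle}.
The quantized system has a unitary propagator, whose spectrum can show these
rates only after coarse graining. Manderfeld, Weber, and Haake \cite{MWH}
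truncated both propagators of the kicked top at a wave number $L$. They showed
that at fixed $L$ the two matrices differ by $O(1/N)$, where $N=2j+1$, and
they observed numerically that the eigenvalues coincide once $L/N$ is small.
Since resonances emerge only as $L\to\infty$, one needs to know how fast $L$
may grow with $N$.

Nonnenmacher \cite{Non} proved for torus maps that the quantum spectrum tends
to the classical one at fixed noise. Together with the classical stability of
resonances \cite{BKL}, this yields the resonances of an Anosov map if $L$
grows slowly enough. He solved the linear maps and left the admissible rate
for nonlinear ones as a conjecture. Numerical work still rests on this
iterated limit \cite{GS,GGW}. The quantitative results we know of for
nonlinear dynamics concern time evolution rather than spectra. The relaxation
time of an Anosov map is classical when $L$ is below a map-dependent power of
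$N$ smaller than one \cite{FNW}. For general open systems, quantum and
classical states stay close if the diffusion constant obeys $D\gg\hbar^{4/3}$
\cite{HRR1,GZ}, and this exponent is sharp \cite{HRR2}. With $D\sim L^{-2}$
that condition reads $L\ll N^{2/3}$.

We show here that the resonances of an Anosov map appear in the quantum
spectrum, with their multiplicities and without spurious companions, up to
$L=\kappa_0N$ with a constant $\kappa_0>0$. This is far below the scale of a
Planck cell, which is resolved at $L\sim N^{1/2}$. The range is optimal up to
the constant, because the untruncated spectrum is unimodular. Over most of this
range the two matrices are not close, so their similarity cannot be the reason
for the agreement.

The reason is that the quantum correction to the Liouvillian, though large in
norm, has relative size $(L/N)^2$ as a first-order pseudodifferential
operator. It displaces the classical motion of position and wave vector only
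slightly, and hyperbolicity survives such displacements. To exploit this we
borrow the cone norms of Baladi and Tsujii \cite{BT}, the microlocal picture
of resonances and of their stability under noise \cite{FRS,DZ}, and the
perturbation scheme of Keller and Liverani \cite{KL}. The same observation
gives a trace formula for the kicked top that needs no hyperbolicity.

\section{Classical dynamics on sphere and torus}

The phase space $X$ is the unit sphere or the torus
$(\mathbb R/2\pi\mathbb Z)^{2d}$. The map $M$ consists of a linear map $M_0$
followed by the time-one flow of a smooth Hamiltonian $H_t$. On the torus,
$M_0$ is an integer symplectic matrix and $H_t$ is arbitrary. This is the
class of Refs.~\cite{Non,FNW} without a translation, which for hyperbolic
$M_0$ can be removed by shifting the origin. On the sphere we take the kicked
top, for which $M_0$ is a rotation and the flow is a torsion of strength $\tau$.

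The Frobenius-Perron operator $\cP u=u\circ M^{-1}$ is the value at $t=1$ of
\begin{equation}
\partial_t\cP_t=\cL_t\cP_t,\qquad \cP_0u=u\circ M_0^{-1},\qquad
\cL_tu=\{H_t,u\}.
\end{equation}
We use the bases $e_k={\rm e}^{\ri k\cdot x}$ and $Y_{lm}$. With $\Omega$ the
standard symplectic matrix and $c_{lm}=\sqrt{(l^2-m^2)/(4l^2-1)}$,
\begin{equation}
\cL e_k=\ri(\nabla H\cdot\Omega k)\,e_k,\qquad
\cL Y_{lm}=-\ri\tau m\,(c_{l+1,m}Y_{l+1,m}+c_{lm}Y_{l-1,m}).
\label{liou}
\end{equation}
The wave-number operator $\Lambda$ is defined by $\Lambda e_k=|k|e_k$ and
$\Lambda Y_{lm}=lY_{lm}$, and $\Pi_L$ projects onto $\Lambda\le L$. We write
$\|\cdot\|$ for the $L^2$ norm with normalized measure, and
$\|u\|_\sigma=\|(1+\Lambda)^\sigma u\|$ for the norm of the Sobolev space
$H^\sigma$.

\section{Quantum evolution of Wigner functions}

On the torus $\hbar=2\pi/N$. The Weyl operators obey
$T_kT_{k'}={\rm e}^{-\ri\hbar k\cdot\Omega k'/2}T_{k+k'}$, and $T_{k+Nn}$
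equals $T_k$ up to a phase. A function $u=\sum u_ke_k$ is quantized as
$\hat u=\sum u_kT_k$. The $T_k$ with $k\in(-N/2,N/2]^{2d}$ are orthonormal for
the normalized trace, so we identify the space of operators with the span
$\cE_N$ of the corresponding $e_k$. For a suitable Bloch angle, $M_0$ has an
exact quantization, which maps $\hat u$ to $\widehat{\cP_0u}$ \cite{FNW}. The
quantum propagator $\cU$ is this map followed by von Neumann evolution with
$\hat H_t$. The product rule gives $[\hat H,\hat u]/\ri\hbar=\widehat{\cG u}$
with the Moyal generator
\begin{equation}
\cG e_k=\frac{\ri}{\hbar}\Big[H\big(x+\tfrac{\hbar}{2}\Omega k\big)
-H\big(x-\tfrac{\hbar}{2}\Omega k\big)\Big]e_k .
\label{moyal}
\end{equation}

For the top, Husimi functions fill the span $\cE_N$ of the $Y_{lm}$ with $l<N$.
Rotations act on them classically. The Husimi generator of the torsion is
obtained from (\ref{liou}) by multiplying the raising term by $1-(l+1)/N$ and
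the lowering term by $1+l/N$ \cite{MWH}. We conjugate it with the diagonal
matrix $SY_{lm}=s_lY_{lm}$, where $s_l/s_{l-1}=\sqrt{(N-l)/(N+l)}$. This is
the passage to spin Wigner functions \cite{VG}, and it gives
\begin{equation}
\cG Y_{lm}=-\ri\tau m\,\big(w(l+1)\,c_{l+1,m}Y_{l+1,m}
+w(l)\,c_{lm}Y_{l-1,m}\big),\qquad w(l)=\sqrt{1-l^2/N^2}.
\label{top}
\end{equation}
We set $w(l)=0$ for $l\ge N$, let $\hat u$ be the projection of $u$ onto
$\cE_N$, and put $\cU={\rm e}^{\cG}\cP_0$ on $\cE_N$. Since $S$ commutes with
rotations and with functions of $\Lambda$, the truncations of $\cU$ have
exactly the eigenvalues of the truncated Husimi propagator of Ref.~\cite{MWH}.

In both geometries $\cG$ is skew-symmetric and $\cU$ is unitary on $\cE_N$. We
extend $\cU$ by zero to the orthogonal complement.

\section{Classical resonances and limited resolution}

Resolution is limited by a filter
\begin{equation}
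\cD e_k=\phi(k/L)\,e_k,\qquad \cD Y_{lm}=\phi(l/L)\,Y_{lm},\qquad L\ge1 .
\end{equation}
A \emph{smooth filter of order $\nu$} has a Schwartz function $\phi$ with
$|\phi|\le1$ and $\phi(\xi)=1+O(|\xi|^\nu)$, where $\nu\ge1$ is an integer.
Gaussian noise, $\phi={\rm e}^{-|\xi|^2}$, has order two. The \emph{sharp
filter} is $\cD=\Pi_L$. We compare $\cU\cD$ with $\cP\cD$. For the sharp
filter these have the same nonzero eigenvalues as the truncated matrices
$\Pi_L\cU\Pi_L$ and $\Pi_L\cP\Pi_L$.

Let $M$ be an Anosov map of the torus. The resolvent $(z-\cP)^{-1}$, taken from
smooth functions to distributions, continues meromorphically from $|z|>1$ to
$z\neq0$. Its poles $\lambda$ are the resonances. The multiplicity of
$\lambda$ is the rank of the residue, and we denote the order of the pole by
$n_\lambda$. The resonance $1$ is simple, and all others have modulus below
one \cite{BKL,FRS}.

Position and wave vector move under the lift
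$\Phi_0(x,\xi)=(Mx,(dM_x)^{-T}\xi)$. Hyperbolicity provides a number $\mu>1$
and smooth functions $0\le a\le1$ and $\rho>0$ of $(x,\xi\ne0)$, homogeneous
in $\xi$ of degrees zero and one, such that (Appendix C)
\begin{equation}
\Phi_0\big(\supp(1-a)\big)\cap\supp a=\emptyset,\qquad
\rho\circ\Phi_0>\mu\rho\ \text{ on }\supp(1-a),\qquad
\rho\circ\Phi_0<\rho/\mu\ \text{ on }\Phi_0^{-1}(\supp a).
\label{cones}
\end{equation}
We say that $M$ has \emph{constant cones} if $a$ and $\rho$ can be chosen
independent of $x$. This holds whenever $M$ is $C^1$-close to a hyperbolic
$M_0$. For analytic maps of that kind, the classical truncations are known to
yield the resonances \cite{FR}.

\section{Quantum time evolution at sub-Planck resolution}

We first compare the matrices. For all our maps (Appendix B),
\begin{equation}
\|(\cU-\cP)\Pi_L\|\le C\,L^3/N^2 .
\label{norm}
\end{equation}
For the top at fixed $L$, simple eigenvalues therefore converge as $N^{-2}$.
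The $1/N$ correction found in Ref.~\cite{MWH} is removed by the similarity $S$
and does not affect the spectrum. The bound (\ref{norm}) is the analog of the
$\hbar^{4/3}$ threshold \cite{HRR1,GZ,HRR2}, and its range cannot be extended.
For a kicked cat map and $N^{2/3}\ll L\le N/4$, the two truncated matrices have
corresponding columns that are asymptotically orthonormal (Appendix E). The
spectra nevertheless agree.

\begin{theorem}
Let $M$ be an Anosov map of the torus. There is $\kappa_0>0$, depending only on
$M_0$ and $H_t$, with the following property. Let $\cD$ be a smooth filter of
order $\nu$. If $M$ has constant cones, $\cD$ may also be the sharp filter,
with $\nu$ arbitrary. Let $0<r<1$, with no resonance on $|z|=r$. Then there is
$K=O(\nu+\ln(2/r))$ such that the following holds for all sufficiently large
$L$ and $N$ that satisfy
\begin{equation}
|\phi(k/L)|\le|k|^{-K}\quad\text{for all }|k|>\kappa_0N .
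\label{tail}
\end{equation}
(a) The eigenvalues $\lambda'$ of $\cU\cD$ in $|z|\ge r$ correspond one-to-one
to the resonances $\lambda$ there, both counted with multiplicity, and
\begin{equation}
|\lambda'-\lambda|\le C\,(N^{-2}+L^{-\nu})^{1/n_\lambda}.
\end{equation}
(b) Near a simple resonance in $|z|\ge r$, the eigenvalues of $\cU\cD$ and
$\cP\cD$ differ by at most $CN^{-2}$.

\noindent
(c) Let $\vartheta<1$ exceed $r$ and the moduli of all resonances other than
$1$. For smooth $f,g$ and all times $n\ge2$,
\begin{equation}
\big|\langle f,[(\cU\cD)^n-(\cP\cD)^n]g\rangle\big|\le CN^{-2}\vartheta^n,
\qquad
\big\|(\cU\cD)^n-|1\rangle\langle1|\,\big\|\le CL^{K}\vartheta^n .
\label{corr}
\end{equation}
The constants are independent of $L$, $N$, and $n$.
\end{theorem}

The proof is in Appendices A--C. Condition (\ref{tail}) is met in the
following cases.
\begin{itemize}
\item If $\phi$ vanishes outside the unit ball, $L\le\kappa_0N$ suffices for
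every $r$. The ratio $L/N$ need not tend to zero.
\item For Gaussian noise, $L\le\kappa_0N/\sqrt{K\ln N}$ suffices. All
resonances are thus recovered if $1\ll L\ll N/\sqrt{\ln N}$.
\item For any smooth filter, $L\le N^{1-\epsilon}$ with fixed $\epsilon>0$
suffices.
\end{itemize}
The theorem also holds for the completely positive noise of
Refs.~\cite{Non,FNW}, an average over quantum translations (Appendix C).

The Gaussian condition is optimal. For Arnold's cat map, whose only resonance
is $1$, there are infinitely many $N$ for which $\cU\cD$ has a second
eigenvalue of modulus at least
\begin{equation}
\exp\Big(-\frac{CN^2}{L^2\ln N}\Big)
\label{spur}
\end{equation}
(Appendix E). It stays away from zero unless $L\ll N/\sqrt{\ln N}$.

The second bound in (\ref{corr}) gives a relaxation time $O(\ln L)$ throughout
the range (\ref{tail}), which extends the range of Ref.~\cite{FNW}. The first
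gives correspondence for all times at diffusion constants as small as
$D\sim\hbar^2\ln(1/\hbar)$. It does not conflict with the counterexample of
Ref.~\cite{HRR2}, which starts from a coherent state and whose dynamics is not
Anosov.

For a mixed phase space we know of no general existence theorem for resonances.
The power sums of the eigenvalues can still be controlled.

\begin{theorem}
Let $M$ be the kicked top or any of our torus maps. Fix $n\ge1$ and assume
$\det(1-dM^n_x)\neq0$ at all fixed points $x$ of $M^n$. There is $\kappa_n>0$
such that, for a smooth filter of order $\nu$ supported in the unit ball and
uniformly in $1\le L\le\kappa_nN$,
\begin{equation}
\tr(\cU\cD)^n=\tr(\cP\cD)^n+O(N^{-2})
=\sum_{M^nx=x}\frac{1}{|\det(1-dM^n_x)|}+O(N^{-2}+L^{-\nu}).
\end{equation}
\end{theorem}

The proof is in Appendix D. Elliptic orbits are allowed, and the error does not
grow with the size of the matrices. If the assumption holds for all periods up
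to $n$, Newton's identities show that the first $n$ coefficients of
$\det(1-z\,\cU\cD)$ converge to those of the classical dynamical determinant.
Braun \cite{Braun} derived an equality of quantum and classical traces
semiclassically for a top with fixed dissipation. Here the coarse graining may
vanish in proportion to Planck's constant.

\section{Conclusion}

The agreement of quantum and classical spectra does not require that Planck
cells stay unresolved, nor that the two propagators be close. For Anosov maps
it persists up to a fixed fraction of the full quantum resolution, as suggested
by the numerical observations of Ref.~\cite{MWH}, and Gaussian noise costs
exactly a factor $\sqrt{\ln N}$. Two questions remain open. For the kicked top
we have shown convergence of traces, but not of individual eigenvalues as
$L\to\infty$. For the sharp filter our proof needs constant cones.

\section{Appendix}

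\subsection{Pseudodifferential tools}

Let $S^\alpha$ be the class of symbols on $T^*X$ with
$|\partial_x^I\partial_\xi^{I'}b|\le C_{II'}\langle\xi\rangle^{\alpha-|I'|}$,
where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and let $\Psi^\alpha$ be the
corresponding operators. Our operators depend on $N$, $L$, and $t$, and
\emph{membership in a class always means that the constants are independent of
these parameters}. We say $B=O(\epsilon)$ in $\Psi^\alpha$ if
$B/\epsilon\in\Psi^\alpha$. An operator is \emph{smoothing} if it lies in every
$\Psi^\alpha$; its trace is then bounded. It is \emph{concentrated} on $\Gamma$
if outside $\Gamma$ its full symbol and all derivatives decay faster than any
power of $\langle\xi\rangle$, again uniformly. We use three standard facts
\cite{Hor,Taylor}.

(P1) Operators in $\Psi^\alpha$ map $H^\sigma$ to $H^{\sigma-\alpha}$.
Principal symbols multiply, and a commutator is one order lower than the
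product, with symbol $-\ri$ times the Poisson bracket. A product is
concentrated on the intersection of the sets of its factors, and is smoothing
if that intersection is uniformly bounded. Conjugation by a diffeomorphism
preserves $\Psi^\alpha$ and transports principal symbols and concentration sets
by its lift.

(P2) We have $\Lambda\in\Psi^1$. If $b\in S^\alpha(\mathbb R)$, then
$b(\Lambda)\in\Psi^\alpha$, concentrated on $|\xi|\in\supp b$. The same holds
for Fourier multipliers on the torus. In particular, a smooth filter obeys
$\cD\in\Psi^0$ and $\cD-1=O(L^{-\nu})$ in $\Psi^\nu$.

(P3) If the principal symbol of $B\in\Psi^0$ has modulus at most $\beta>0$ for
large $|\xi|$, then $\|Bu\|\le2\beta\|u\|+C_\sigma\|u\|_{-\sigma}$ for every
$\sigma$.

We also need Egorov's theorem for generators that are not homogeneous in $\xi$.
Let $\tilde\cV_t\in\Psi^1$ be skew-adjoint, with principal symbol $-\ri v_t$
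and $v_t$ real. Let $\partial_t\cY_t=\tilde\cV_t\cY_t$ with $\cY_0=1$, and let
$\Theta_t$ be the Hamiltonian flow of $v_t$, for $0\le t\le1$.

(E) \emph{The operators $\cY_t^{\pm1}$ are uniformly bounded on every
$H^\sigma$. If $B\in\Psi^\alpha$ has principal symbol $b$ and is concentrated
on $\Gamma$, then $\cY_t^{-1}B\cY_t\in\Psi^\alpha$ has principal symbol
$b\circ\Theta_t$ and is concentrated on $\Theta_t^{-1}\Gamma$.}

The usual proof \cite{Taylor} applies. Since
$[(1+\Lambda)^\sigma,\tilde\cV_t]\in\Psi^\sigma$, we have
$|\partial_t\|\cY_tu\|_\sigma^2|\le C\|\cY_tu\|_\sigma^2$, which gives the
first claim. The flow changes $\langle\xi\rangle$ by a bounded factor. On a
shell $|\xi|\sim R\ge1$, the substitution $\xi=R\eta$ turns it into the flow of
$R^{-1}v_t(x,R\eta)$, whose derivatives are bounded uniformly in $R$. Hence
composition with the flow preserves $S^\alpha$.

Now fix $t$ and transport $b$ backwards along the flow. This gives operators
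$B_{t'}$ with $B_t=B$ and
$R_{t'}=\partial_{t'}B_{t'}-[\tilde\cV_{t'},B_{t'}]\in\Psi^{\alpha-1}$. Solving
the inhomogeneous transport equation repeatedly lowers the order of $R_{t'}$ to
$\alpha-n$ for any $n$. Each correction is of lower order and is concentrated
on the transported set. Finally,
$\cY_t^{-1}B\cY_t-B_0=\int_0^t\cY_{t'}^{-1}R_{t'}\cY_{t'}\,dt'$ maps every
$H^\sigma$ boundedly to $H^{\sigma-\alpha+n}$. As $n$ is arbitrary, (E)
follows.

\subsection{The quantum correction as a small perturbation}

Fix a smooth $0\le\chi\le1$ supported in $(-2,2)$ and equal to one on
$[-1,1]$. For $0<\gamma\le1/8$ and $\gamma N\ge1$ define the skew-adjoint
operator
\begin{equation}
\cV_t=\chi_1(\cG_t-\cL_t)\chi_1,\qquad \chi_1=\chi(\Lambda/\gamma N).
\end{equation}
We claim that, with constants independent of $\gamma$ as well,
\begin{equation}
\cV_t=O(N^{-2})\ \text{ in }\Psi^3,\qquad \cV_t=O(\gamma^2)\ \text{ in }\Psi^1 .
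\label{small}
\end{equation}

On the torus, (\ref{liou}) and (\ref{moyal}) show that $\cG-\cL$ has the symbol
$\hbar^{-1}F(x,\hbar\xi)$, where $F(x,\eta)$ is smooth and $O(|\eta|^3)$. For
$|\xi|\le2\gamma N$ the product $\hbar\langle\xi\rangle$ is bounded, so a
derivative of order $i$ in $\xi$ is at most $C\hbar^2\langle\xi\rangle^{3-i}$.
This is the first bound. The second follows from
$\hbar\langle\xi\rangle\le C\gamma$ on the support of the cutoff.

On the sphere, let $Z$ be multiplication by $\cos\theta$. Its parts that raise
and lower $l$ are $Z_\pm=\frac12(Z\pm[\Lambda,Z])\in\Psi^0$. By (\ref{top}),
\begin{equation}
\cG-\cL=-\ri\tau\hat L_z\big[(w(\Lambda)-1)Z_++Z_-(w(\Lambda)-1)\big],
\end{equation}
where $\hat L_zY_{lm}=mY_{lm}$ and $\hat L_z\in\Psi^1$. The function
$\chi(l/\gamma N)(w(l)-1)$ is $O(N^{-2})$ in $S^2$ and $O(\gamma^2)$ in $S^0$.
Thus (\ref{small}) follows from (P2).

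Define unitary operators $\cZ_t$ and $\cW_t$ by
\begin{equation}
\partial_t\cZ_t=(\cL_t+\cV_t)\cZ_t,\qquad \cZ_0=\cP_0,\qquad
\cW_t=\cP\cP_t^{-1}\cZ_t .
\end{equation}
They interpolate between $\cW_0=\cP$ and $\cW:=\cW_1=\cZ_1$, and
\begin{equation}
\partial_t\cW_t=\tilde\cV_t\cW_t,\qquad
\tilde\cV_t=\cP\cP_t^{-1}\cV_t\cP_t\cP^{-1}.
\label{interp}
\end{equation}
By (P1), $\tilde\cV_t$ also obeys (\ref{small}). Hence (E) holds for $\cW_t$,
with the canonical map $\Phi_t=\Theta_t\circ\Phi_0$. Hamilton's equations show
that
\begin{equation}
\Theta_t\ \text{moves $x$ by at most $C\gamma^2$ and $\xi$ by at most
$C\gamma^2\langle\xi\rangle$.}
\label{close}
\end{equation}

Next we show that $\cW$ reproduces the quantum propagator on a band. For each
$\gamma$ there is $\kappa(\gamma)\in(0,\gamma)$ such that
\begin{equation}
(\cU-\cW)\Pi_{\kappa N}=O(N^{-\infty}),
\label{band}
\end{equation}
meaning faster than any power of $N$ between any two Sobolev spaces.

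Put $\chi_2=\chi(4\Lambda/\gamma N)$ and $u_t=\cZ_t\Pi_{\kappa N}f$ with
$\|f\|=1$. The canonical map of $\cZ_t$ stretches $\langle\xi\rangle$ by a
bounded factor. For small $\kappa$ and large $N$, therefore,
$(1-\chi_2)\cZ_t\chi(\Lambda/\kappa N)$ is smoothing by (E) and (P1). Its range
lies in $\Lambda\ge\gamma N/4$, so $(1-\chi_2)u_t=O(N^{-\infty})$. Moreover,
\[
(\cG-\cL-\cV)\chi_2=(1-\chi_1)(\cG-\cL)\chi_2=O(N^{-\infty}),
\]
because this operator changes the wave number by at least $\gamma N/2$. On the
torus the Fourier coefficients of $H_t$ decay rapidly, and on the sphere
$\cG-\cL$ is tridiagonal. Since $\cG$, $\cL$, and $\cV$ are uniformly bounded
from $H^{\sigma+1}$ to $H^\sigma$, we obtain
$\partial_tu_t=\cG_tu_t+O(N^{-\infty})$.

Quantization is uniformly bounded from $H^{\dim X}$ to $\cE_N$. Hence
$\hat u_t$ solves the von Neumann equation up to $O(N^{-\infty})$, with the
exact initial value. Unitarity gives
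$\hat u_1=\cU\Pi_{\kappa N}f+O(N^{-\infty})$. Also
$\hat u_1=u_1+O(N^{-\infty})$, since $\chi_2u_1\in\cE_N$. On $\cE_N$ the
Sobolev norms differ only by powers of $N$, so (\ref{band}) follows.

By (\ref{small}) and (\ref{interp}), $\cW-\cP$ is $O(N^{-2})$ from $H^3$ to
$L^2$. With (\ref{band}) this proves (\ref{norm}) for $L\le\kappa N$. For
larger $L$ the bound is trivial.

\subsection{Convergence of the resonances}

\emph{Cones.} For an Anosov map, $\xi$ splits continuously and invariantly as
$\xi_++\xi_-$. In adapted norms, $\Phi_0$ expands $\xi_+$ and contracts $\xi_-$
by at least a factor $\mu^4$, for some $\mu>1$. Choose $a$ with
$|\xi_+|<\mu|\xi_-|$ on $\supp a$ and $|\xi_-|<\mu|\xi_+|$ on $\supp(1-a)$.
Choose a smooth $\rho$ between $\rho_0=\max|\xi_\pm|$ and $\mu\rho_0$. Let a
prime denote the image under $\Phi_0$. On $\supp(1-a)$ we have
$|\xi_+'|>\mu^7|\xi_-'|$ and $\rho_0'\ge\mu^3\rho_0$. If the image lies in
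$\supp a$, then $\rho_0'\le\mu|\xi'_-|\le\mu^{-3}\rho_0$. This proves
(\ref{cones}). For a linear map the construction is independent of $x$.

By homogeneity and compactness, (\ref{cones}) persists under small
perturbations of $\Phi_0$. This shows that maps close to a hyperbolic $M_0$
have constant cones. By (\ref{close}), it also lets us fix $\gamma$ so that
(\ref{cones}) holds for all $\Phi_t$ at large $|\xi|$. We set
$\kappa_0=\kappa(\gamma)$. This choice involves neither $r$ nor the filter.

\emph{Spaces.} Let $A\in\Psi^0$ have principal symbol $a$, with $A$ and $1-A$
concentrated on $\supp a$ and $\supp(1-a)$. Let $E\in\Psi^1$ be positive and
invertible with principal symbol $\rho$. Its powers $E^p$ lie in $\Psi^p$, with
principal symbol $\rho^p$. Put $\nu'=\max(\nu,3)$, choose $s\ge d$ with
$3\mu^{-s}\le r/2$, and set
\[
\sigma=s+2\nu'+1,\qquad K=2\sigma+2 .
\]
For $i=0,1,2$ let $\cB_i$ be the completion of $C^\infty$ in the norm
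\begin{equation}
\|u\|_{(i)}=\|E^pAu\|+\|E^{-q}u\|,\qquad p=s+(2-i)\nu',\quad q=s+i\nu' .
\end{equation}
Then $H^\sigma\subset\cB_0\subset\cB_1\subset\cB_2\subset H^{-\sigma}$, and the
last embedding is compact.

\emph{Contraction estimate.} We take a smooth filter first. By (E) and the
first condition in (\ref{cones}),
\begin{equation}
A\,\cW_tB\,(1-A)\ \text{ is smoothing for every }B\in\Psi^\alpha .
\label{triang}
\end{equation}
Let $\cT=\cW_t\cD$, allowing also $\cD=1$. By (E) and (\ref{cones}), the
operators
\[
\cW_t^{-1}E^pA\,\cT E^{-p}\quad\text{and}\quad\cW_t^{-1}E^{-q}\,\cT(1-A)E^q
\]
lie in $\Psi^0$, and their symbols have modulus at most $\mu^{-s}$ for large
$|\xi|$. Writing $u=Au+(1-A)u$ and using (P3) and (\ref{triang}), we find
\begin{align*}
\|E^pA\cT u\|&\le2\mu^{-s}\|E^pAu\|+C\|u\|_{-\sigma},\\
\|E^{-q}\cT(1-A)u\|&\le2\mu^{-s}\|E^{-q}u\|+C\|u\|_{-\sigma},\\
\|E^{-q}\cT Au\|&\le C\|Au\|_{-q}\le\mu^{-s}\|E^pAu\|+C\|u\|_{-\sigma}.
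\end{align*}
The last step is Sobolev interpolation. The sum of the three lines gives
\begin{equation}
\|\cT u\|_{(i)}\le\tfrac r2\|u\|_{(i)}+C\|u\|_{-\sigma}.
\label{LY}
\end{equation}

To pass to the quantum propagator, note that by (\ref{tail}) the operator
$(1-\Pi_{\kappa_0N})\cD$ is $O(N^{2\sigma-K})$ from $H^{-\sigma}$ to $H^\sigma$
and $O(N^{\sigma-K})$ from $H^{-\sigma}$ to $L^2$. Furthermore $\cW$ is bounded
on $H^\sigma$, and $\cU$ is $O(N^\sigma)$ from $L^2$ to $H^\sigma$. With
(\ref{band}),
\begin{equation}
\|\cU\cD-\cW\cD\|_{H^{-\sigma}\to H^\sigma}\le CN^{-2}.
\label{UW}
\end{equation}
Hence (\ref{LY}) holds for $\cT=\cP$, $\cP\cD$, and $\cU\cD$, and all three are
uniformly bounded on $H^{-\sigma}$.

\emph{Perturbation estimate.} For $B\in\Psi^{\nu'}$, (\ref{triang}) shows that
$\cW_tB$ maps $\cB_i$ boundedly to $\cB_{i+1}$. By (E), so does
$B\cW_t\cD$. We apply this to $\cP(\cD-1)$ and to
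$(\cW-\cP)\cD=\int_0^1\tilde\cV_t\cW_t\cD\,dt$. With (P2), (\ref{small}), and
(\ref{UW}) we obtain, for $i=0,1$,
\begin{equation}
\|\cP\cD-\cP\|_{\cB_i\to\cB_{i+1}}\le CL^{-\nu},\qquad
\|\cU\cD-\cP\cD\|_{\cB_i\to\cB_{i+1}}\le CN^{-2}.
\label{pert}
\end{equation}

For constant cones we take $A$ and $E$ to be Fourier multipliers. Then $\Pi_L$
is a contraction on each $\cB_i$, and $1-\Pi_L$ is $O(L^{-\nu'})$ from $\cB_i$
to $\cB_{i+1}$. The estimates for $\cD=1$ therefore give (\ref{LY}) and
(\ref{pert}) for the sharp filter too, while (\ref{UW}) is unchanged.

Noise by random quantum translations multiplies $T_k$ by
$\sum_n\phi((k+Nn)/L)/\sum_n\phi(Nn/L)$. By (\ref{tail}) this differs from
$\phi(k/L)$ by $O(N^{-K})$ on $\cE_N$, so (\ref{UW}) still holds. The rest of
the proof uses only (\ref{LY})--(\ref{pert}).

\emph{Resolvents.} By (\ref{LY}) and the compact embedding, $z-\cP$ has closed
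range and finite-dimensional kernel on $\cB_i$ for $|z|>r/2$. It is invertible
for large $z$. Its inverse is therefore meromorphic in $|z|>r/2$, with poles of
finite rank. As smooth functions are dense, these poles are the resonances,
with the same orders and multiplicities. Thus for $|z|\ge r$,
\[
G(z):=\max_i\|(z-\cP)^{-1}\|_{\cB_i}
\le C\Big(1+\sum_{|\lambda|>r}|z-\lambda|^{-n_\lambda}\Big).
\]
Let $\cT$ be $\cU\cD$ or $\cP\cD$, let $\delta=N^{-2}+L^{-\nu}$, and put
$f=(z-\cT)u$. From (\ref{LY}), and from
$u=(z-\cP)^{-1}[f+(\cT-\cP)u]$ with (\ref{pert}), we get for $i=0,1$
\[
\tfrac r2\|u\|_{(i)}\le\|f\|_{(i)}+C\|u\|_{(i+1)},\qquad
\|u\|_{(i+1)}\le CG(z)\big(\|f\|_{(i)}+\delta\|u\|_{(i)}\big).
\]
If $\delta G(z)$ is below a fixed small constant, these combine to
$\|u\|_{(i)}\le C(1+G(z))\|f\|_{(i)}$. The operator $\cT$ maps distributions to
smooth functions. It is thus compact, with the same nonzero spectrum on $\cB_i$
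as on $L^2$, and we conclude that
\begin{equation}
\|(z-\cT)^{-1}\|_{\cB_i}\le C(1+G(z)),\qquad i=0,1 .
\label{res}
\end{equation}
Every eigenvalue in $|z|\ge r$ therefore lies within $C\delta^{1/n_\lambda}$ of
a resonance $\lambda$.

\emph{Multiplicities.} Fix a small circle about $\lambda$ in $|z|>r$. Let
$\cQ$ and $\cQ_0$ be the spectral projectors of $\cT$ and $\cP$ for its
interior. The identity
\begin{equation}
(z-\cT)^{-1}-(z-\cP)^{-1}=(z-\cP)^{-1}(\cT-\cP)(z-\cT)^{-1}
\label{resid}
\end{equation}
shows that $\cQ-\cQ_0=O(\delta)$ from $\cB_0$ to $\cB_1$. Applied to a fixed
basis of the range of $\cQ_0$, this gives
${\rm rank}\,\cQ\ge{\rm rank}\,\cQ_0$ for small $\delta$.

Conversely, if $u=\cQ u$, then
$u=(2\pi\ri)^{-1}\oint z^{-n}(z-\cT)^{-1}\cT^nu\,dz$. By (\ref{res}) and
iteration of (\ref{LY}),
\[
\|u\|_{(0)}\le Cr^{-n}\|\cT^nu\|_{(0)}\le C2^{-n}\|u\|_{(0)}+C_n\|u\|_{-\sigma}.
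\]
A fixed large $n$ gives $\|u\|_{(0)}\le C\|u\|_{(1)}$. If also $\cQ_0u=0$, then
$\|u\|_{(1)}=\|(\cQ-\cQ_0)u\|_{(1)}\le C\delta\|u\|_{(1)}$, so $u=0$. The ranks
are thus equal, which proves (a), both for $\cU\cD$ and for $\cP\cD$.

For (b), let $\lambda'$ and $\lambda''$ be the simple eigenvalues of $\cU\cD$
and $\cP\cD$ inside the circle, and let $\cU\cD u=\lambda'u$. The function
$(z-\lambda'')(z-\cP\cD)^{-1}$ is holomorphic there. By (\ref{res}) and the
maximum principle it is uniformly bounded on $\cB_1$. We apply it at
$z=\lambda'$ to $(\lambda'-\cP\cD)u=(\cU\cD-\cP\cD)u$ and obtain
\[
|\lambda'-\lambda''|\,\|u\|_{(1)}\le CN^{-2}\|u\|_{(0)}\le CN^{-2}\|u\|_{(1)}.
\]

For (c), both choices of $\cT$ fix the constant function and conserve the mean.
By (a),
\[
\cT^n=|1\rangle\langle1|+\frac1{2\pi\ri}\oint_{|z|=\vartheta}z^n(z-\cT)^{-1}dz .
\]
The first bound in (\ref{corr}) follows from (\ref{pert}), (\ref{res}), and the
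identity (\ref{resid}) for the pair $\cU\cD$, $\cP\cD$. For the second, write
$\cT^n-|1\rangle\langle1|=\cT(\cT^{n-2}-|1\rangle\langle1|)\cT$. The middle
factor is $O(\vartheta^n)$ on $\cB_0$. By (\ref{UW}), the outer factors are
$O(L^\sigma)$ from $L^2$ to $H^\sigma$ and from $H^{-\sigma}$ to $L^2$. This
completes the proof of Theorem 1.

\subsection{Traces}

The assumption of Theorem 2 says that $\Phi_0^n$ has no fixed point with
$\xi\ne0$. Choose $R$ larger than any factor by which $\Phi_0^{\pm n}$
stretches $|\xi|$, and identify $\xi$ with $R\xi$. The quotient of
$\{\xi\neq0\}$ is compact, and $\Phi_0^n$ acts on it without fixed points. It
therefore moves every point by at least some distance $3\epsilon$. By
(\ref{close}) we can fix $\gamma$ so that all $\Phi_t^n$ move points with large
$|\xi|$ by at least $2\epsilon$ in the quotient. We set
$\kappa_n=\kappa(\gamma)$.

Take a finite partition of unity $a_i$ on the quotient, together with functions
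$a_i'$ that equal one near $\supp a_i$ and have supports of diameter below
$\epsilon$. Their pullbacks lie in $S^0$ at large $|\xi|$. Quantize them to
operators $A_i$ and $A_i'$ with $\sum_iA_i=1$. For $B\in\Psi^\alpha$ of trace
class, cyclicity gives
\begin{equation}
\tr(\cW_t^nB)=\sum_i\tr\big(A_i\cW_t^nBA_i'\big)
+\sum_i\tr\big((1-A_i')A_i\cW_t^nB\big).
\label{flat}
\end{equation}
Every operator on the right is smoothing, by (E) and (P1). The right side is
thus a linear functional of $B$ on all of $\Psi^\alpha$, for any $\alpha$. It
is continuous, uniformly in $N$ and $t$.

For $L\le\kappa_nN$, the contractions $\cU\cD$ and $\cW\cD$ have rank
$O(N^{\dim X})$ and differ by $O(N^{-\infty})$, by (\ref{band}). The traces of
their $n$th powers differ by $O(N^{-\infty})$ as well. By (E),
$(\cW_t\cD)^n=\cW_t^nB_t$ with
$B_t=\prod_{i=n-1}^{0}\cW_t^{-i}\cD\cW_t^i\in\Psi^0$. Hence
\[
\frac{d}{dt}\tr(\cW_t\cD)^n=n\tr\big(\cW_t^nB_t\tilde\cV_t\big)=O(N^{-2}),
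\]
because $B_t\tilde\cV_t=O(N^{-2})$ in $\Psi^3$. Integration over $t$ proves the
first equality of Theorem 2.

At $t=0$ we have $B_0-1=O(L^{-\nu})$ in $\Psi^\nu$. Up to $O(L^{-\nu})$,
$\tr(\cP\cD)^n$ is therefore the value of (\ref{flat}) at $B=1$. By continuity
this value can be computed with a mollifier in place of $B$. It is the flat
trace of Atiyah and Bott \cite{AB},
$\int\delta(x-M^{-n}x)\,dx=\sum_{M^nx=x}|\det(1-dM^n_x)|^{-1}$, where we used
$\det dM=1$.

\subsection{Limits of the agreement}

\emph{Matrices.} Let $d=1$ and $H=\epsilon\cos x_1$ with fixed $\epsilon>0$.
For hyperbolic $M_0$ and small $\epsilon$ the map has constant cones, so
Theorem 1 covers the sharp filter. Choose $k$ with $\cP_0e_k=e_{(0,n)}$ and
$n=\lfloor cL\rfloor$. Both generators conserve the second component of the
wave vector. By (\ref{liou}) and (\ref{moyal}),
\[
\cP e_k={\rm e}^{-\ri b_0\sin x_1}e_{(0,n)},\qquad
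{\rm e}^{\cG}\cP_0e_k={\rm e}^{-\ri b\sin x_1}e_{(0,n)},\qquad
b_0=\epsilon n,\quad b=\frac{2\epsilon}{\hbar}\sin\frac{\hbar n}{2}.
\]
For small $c$ we have $|k|\le L$. Both unit vectors then lie in the range of
$\Pi_L$ up to $O(L^{-\infty})$, since their Fourier coefficients are Bessel
functions of argument at most $\epsilon cL$. For $L\le N/4$ the second vector
thus equals $\cU e_k$ to that accuracy. The overlap of the two is
$J_0(b_0-b)$, and $b_0-b\ge c'L^3/N^2$. It tends to zero when
$L\gg N^{2/3}$, and so $\|\Pi_L(\cU-\cP)\Pi_L\|\ge\sqrt2-o(1)$.

\emph{Gaussian noise.} Noisy cat maps are treated in Refs.~\cite{Non,FNW}, and
their short periods modulo $N$ are well known \cite{FND}. We give the argument
for (\ref{spur}) for completeness. Let $H=0$ and
$M_0=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with
eigenvalues $\zeta^{\pm1}$, $\zeta>1$. For a large integer $P$ put
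\[
N=2\,|\det(1-M_0^{-P})|\sim2\zeta^P,\qquad
k=N(1-M_0^{-P})^{-1}\tbinom10\in\mathbb Z^2,\qquad k_t=M_0^{-t}k .
\]
Then $k_P\equiv k$ modulo $N$. Decomposition along the eigenvectors gives
$|k_t|\le CN(\zeta^{-t}+\zeta^{t-P})$ for $0\le t\le P$. In particular
$0<|k_t|<N$ near $t=P/2$, so the orbit avoids the origin modulo $N$. Also
$\sum_{t<P}|k_t|^2\le CN^2$, and reduction to the fundamental box shortens the
vectors, if anything. Hence the traceless operator $T_k$ is an eigenvector of
$(\cU\cD)^P$, with an eigenvalue of modulus at least $\exp(-CN^2/L^2)$. Taking
the $P$th root and using $P\ge c\ln N$ gives (\ref{spur}).

\end{document}
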